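\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,textwidth=15cm,textheight=22cm,top=1in,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Perturbed Khintchin sequences]{Perturbed Khintchin Sequences and Subset-Product Obstructions}
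\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A44; Secondary 11K06, 37A30, 42A61}
\keywords{Khintchin averages, sweeping out, subset products, translated sequences, Riesz products}

\begin{document}

\begin{abstract}
Let \((u_n)\) be an arbitrary \(L^\infty\)-Khintchin sequence, and let
\(\lambda_n=u_n+f(n)\) be positive integers. We prove that if the numbers
\(\log(\lambda_n/u_n)\) are non-zero and decrease in absolute value by at
least a fixed factor at each step, then \((\lambda_n)\) is strongly sweeping
out. In particular, no non-zero translate of a lacunary Khintchin sequence is
Khintchin. Guo and Zhang proved failure of the Khintchin property when
\(u_n=a^{P(n)}\) with \(P\) a polynomial. The main step is that the first
\(N\) terms of a Khintchin sequence have only \(\ee^{o(N)}\) distinct subset
products.

For polynomial powers we remove the decay rate altogether: if
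\(f(n)=o(a^{P(n)})\), then \((a^{P(n)}+f(n))\) is \(L^\infty\)-Khintchin
exactly when \(f\) vanishes on a set of density one. We also treat
perturbations of finitely generated semigroups. In the opposite direction, we
construct a sequence, with repeated terms, all of whose translates are
\(L^p\)-Khintchin for every \(p>1\).
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the effect of additive perturbations on the
almost-everywhere convergence of averages of dilates.

Let \(m\) be Lebesgue measure on \(\T=\mathbb R/\Z\). A sequence
\(\lambda=(\lambda_n)_{n\ge1}\) of positive integers gives the averages
\[
  A_N^\lambda h(x)=\frac1N\sum_{n\le N}h(\lambda_nx),\qquad x\in\T.
\]
It is called \(L^p\)-Khintchin if \(A_N^\lambda h\to\int h\,dm\) a.e.\ for all
\(h\in L^p(\T)\). Without a prefix, Khintchin means \(L^\infty\)-Khintchin,
the weakest of these properties. For \(0<\delta\le1\), we call \(\lambda\)
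\emph{\(\delta\)-sweeping out} if there are sets \(E\subset\T\) of arbitrarily
small measure with
\[
  \limsup_{N\to\infty}A_N^\lambda\one_E\ge\delta,\qquad
  \liminf_{N\to\infty}A_N^\lambda\one_E\le1-\delta\qquad\text{a.e.}
\]
Such a sequence is not Khintchin. The case \(\delta=1\) is called
\emph{strong sweeping out}. Finitely many terms do not affect these
properties, and we discard them when necessary.

Marstrand \cite{Marstrand} showed that \((n)\) is not Khintchin, which settled
a problem of Khintchine \cite{Khintchine}, and Bourgain \cite{Bourgain88} gave
another proof by his entropy method. On the positive side, \((a^n)\) is
Khintchin by the ergodic theorem, and \((a^{P(n)})\) is Khintchin for
non-constant polynomials \(P\) by \cite{Bourgain89}. So is the increasing
enumeration of a finitely generated multiplicative semigroup
\cite{Marstrand,Nair}. Quas and Wierdl \cite{QW} determined which semigroups
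are \(L^1\)-Khintchin.

Fan, Fan, Queff\'elec and Queff\'elec \cite{FFQQ} asked whether translation
preserves the Khintchin property. Guo and Zhang \cite{GZ} showed that it need
not. They proved that \(a^{P(n)}+f(n)\) is not Khintchin if
\(\theta_n=\log(1+f(n)a^{-P(n)})\) satisfies
\begin{equation}\label{eq:geometric}
  0<|\theta_{n+1}|\le\rho|\theta_n|\qquad(n\ge n_0)
\end{equation}
for some \(0<\rho<1\). We replace \(a^{P(n)}\) by an arbitrary Khintchin
sequence, weaken \eqref{eq:geometric} when the unperturbed sequence has
arithmetic structure, and find the exact size of the failure. Below, \(v_p\)
is the \(p\)-adic valuation.

\begin{theorem}[perturbed sequences]\label{thm:main}
Let \(\lambda_n=u_n+f(n)\) be positive integers, where \(u_n>0\), and put
\(\theta_n=\log(\lambda_n/u_n)\). Suppose that \(\{n:f(n)\ne0\}\) has upper
density \(\delta>0\). Then \(\lambda\) is \(\delta\)-sweeping out in each of
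the following cases.
\begin{enumerate}
\item[(a)] The sequence \(u\) is Khintchin, and \eqref{eq:geometric} holds.
\item[(b)] We have \(u_n=\beta\alpha^{k_n}\) with real \(\alpha>1\),
\(\beta>0\) and arbitrary \(k_n\in\Z\), and \(\theta_n\to0\).
\item[(c)] The \(u_n\) are integers composed of primes from a finite set
\(S\), \(\log u_n=O(n^C)\) for some \(C\), and \(\theta_n=O(n^{-B})\) for
every \(B\).
\item[(d)] The \(u_n\) are integers, \(f\) is bounded, and there is a finite
set \(S\) of primes such that \(\max_{p\in S}v_p(u_n)\to\infty\) along a set
of density one.
\end{enumerate}
\end{theorem}

Each of (a), (b) and (c) contains the main theorem of \cite{GZ} and upgrades
its conclusion to strong sweeping out. Other strongly sweeping out sequences
covered by the theorem are \(2^n+\lfloor2^n/n\rfloor\),
\(\lfloor(3/2)^n\rfloor\), \(n!+1\), and \(u_n+1\) and \(u_n+n\), where \(u\)
lists the numbers \(2^j3^k\) in increasing order.

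\begin{corollary}[powers and translates]\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let \(a\ge2\) be an integer, let \(P\in\Z[n]\) be non-constant and
eventually positive, and let \(f(n)=o(a^{P(n)})\) be integers. Then
\((a^{P(n)}+f(n))\) is Khintchin if and only if \(f(n)=0\) on a set of density
one.
\item[(ii)] Let \(u\) be a Khintchin sequence with
\(\liminf u_{n+1}/u_n>1\). Then \((u_n+c)\) is strongly sweeping out for every
\(c\in\Z\setminus\{0\}\).
\end{enumerate}
\end{corollary}

The constant \(\delta\) in Theorem~\ref{thm:main} is optimal whenever \(u\) is
Khintchin, since then \(\limsup A_N^\lambda\one_E\le m(E)+\delta\) a.e. In (b)
it is not enough that \(\theta_n\) be uniformly small, because
\((a^{n+k}+a^n)_n\) is Khintchin for each \(k\). In (c), ``every \(B\)''
cannot be replaced by ``some \(B>0\)''. Indeed, if \(u\) lists the numbers
\(2^j3^k\), then \(\lambda_n=u_{n+1}\) is Khintchin, while
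\(\theta_n=O(n^{-B})\) for some \(B>0\) by \cite{Tijdeman}.

Case (a) rests on a necessary condition that applies to all sequences. For a
sequence \(v\) of positive reals, let
\[
  \Pi_N(v)=\#\Bigl\{\prod_{n\in I}v_n:\ I\subset[N]\Bigr\},
  \qquad [N]=\{1,\dots,N\}.
\]

\begin{theorem}[subset-product obstruction]\label{thm:products}
If \(\limsup_N N^{-1}\log\Pi_N(\lambda)>0\), then \(\lambda\) is
\(\delta\)-sweeping out for some \(\delta>0\). Thus every Khintchin sequence
satisfies \(\Pi_N(\lambda)=\ee^{o(N)}\).
\end{theorem}

Cases (a) and (d) might suggest that a non-zero translation always destroys
the Khintchin property. This is false.

\begin{theorem}[a translation-stable sequence]\label{thm:stable}
There are positive integers \(\lambda_n\to\infty\) such that \((\lambda_n+c)\)
is \(L^p\)-Khintchin for every \(c\in\Z\) and every \(p>1\).
\end{theorem}

Our example has repeated terms, as the definition in \cite{GZ} allows. We do
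not know whether a strictly increasing example exists.

The negative results come from one interpolation criterion on the dual of the
multiplicative group. Its proof uses a tower transference of the kind in
\cite[Section~5]{QW}. It also uses the idea, from \cite{ABJLRW} and the grid
method of \cite{Mondal}, of reserving one averaging time for each starting
configuration. Case (b) is a multiplicative counterpart of the divergence of
\(N^{-1}\sum_{n\le N}h(x+t_n)\) for \(t_n\to0\), \(t_n\neq0\)
\cite{Bourgain88,ABJLRW}. For \(\delta=1\) it can also be obtained by
transferring Karagulyan's theorem \cite{Karagulyan}. The counting argument for
Theorem~\ref{thm:products} is a relative form of the link between entropy and
quasi-independent subsets in Pisier's work \cite{Pisier}.

Section~\ref{sec:sweep} establishes the interpolation criterion.
Section~\ref{sec:products} proves Theorem~\ref{thm:products} and applies it to
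geometric errors. Section~\ref{sec:perturb} treats real and \(p\)-adic
perturbations and completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:stable} proves Theorem~\ref{thm:stable}.

\section{Interpolation and sweeping out}\label{sec:sweep}

We begin with a standard amplification argument; compare
\cite{Sawyer,ABJLRW}.

\begin{lemma}[sweeping witness]\label{lem:witness}
Suppose that for all \(0<\gamma<\delta\) and \(K,N_0\ge1\) there is a set
\(E\subset\T\) with
\[
  m\Bigl\{\sup_{N\ge N_0}A_N^\lambda\one_E>\gamma\Bigr\}>Km(E).
\]
Then \(\lambda\) is \(\delta\)-sweeping out.
\end{lemma}

\begin{proof}
Let \(C\) be the set on the left, and put \(R=\lceil\sqrt K/m(C)\rceil\).
Write \(q^{-1}C=\{x:qx\in C\}\). By Fej\'er's lemma,
\(m(B\cap q^{-1}C)\to m(B)m(C)\) as \(q\to\infty\), for every measurable
\(B\). We can therefore choose \(q_1,\dots,q_R\) successively so that
\(\bigcup_rq_r^{-1}C\) has measure at least \(1-2\ee^{-\sqrt K}\). On this
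union we have \(\sup_{N\ge N_0}A_N^\lambda\one_{E^*}>\gamma\), where
\(E^*=\bigcup_rq_r^{-1}E\) has measure at most \(2/\sqrt K\).

Fix \(0<\eps<1\). Since \(K\) is arbitrary, we can choose inductively sets
\(E_j\) and integers \(1=M_0<M_1<\cdots\) such that
\(m(E_j)<\eps2^{-j}/M_{j-1}\) and
\begin{equation}\label{eq:stage}
  \max_{j\le N\le M_j}A_N^\lambda\one_{E_j}>\delta-1/j
\end{equation}
outside a set of measure \(2^{-j}\). The sets
\(E_j'=E_j\setminus\bigcup_{l>j}E_l\) are disjoint. The points \(x\) with
\(\lambda_nx\in\bigcup_{l>j}E_l\) for some \(n\le M_j\) form a set of measure
at most \(2^{-j}\). By the Borel--Cantelli lemma, almost every point satisfies
\eqref{eq:stage} with \(E_j'\) in place of \(E_j\) for all large \(j\). The
union of the \(E_j'\) with \(j\) even has measure less than \(\eps\). The even
stages give the bound for the upper limit, and the odd stages give the bound
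for the lower limit.
\end{proof}

Let \(G\) be a countable multiplicative subgroup of \((0,\infty)\) containing
\(\Q_{>0}\). Unless stated otherwise, \(G=\Q_{>0}\). Let \(\widehat G\) be the
compact group of all homomorphisms from \(G\) to the unit circle. For a
measure \(\nu\) on \(\widehat G\), put
\(\widehat\nu(g)=\int\chi(g)\,d\nu(\chi)\). Throughout, \(\tau=1/40\).

\begin{definition}[interpolating sets]\label{def:interp}
A sequence \((D_i)_{i\ge1}\) of finite subsets of \(G\) is
\emph{interpolating} if, for every \(d\) and every \(J\subset[d]\), some
probability measure \(\nu\) on \(\widehat G\) satisfies
\[
  |\widehat\nu(g)-\tau\one_J(i)|\le\tau/10\qquad(i\le d,\ g\in D_i).
\]
\end{definition}

This property passes to subsequences.

\begin{proposition}[interpolation criterion]\label{prop:criterion}
Suppose that for every \(0<\gamma<\delta\) there are integers
\(N_1<N_2<\cdots\), elements \(\beta_1,\dots,\beta_L\in G\), and interpolating
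sequences \((D_{i,l})_{i\ge1}\), \(l\le L\), such that
\[
  \#\Bigl\{n\le N_i:\lambda_n\in\bigcup_{l\le L}\beta_lD_{i,l}\Bigr\}
  \ge\gamma N_i\qquad(i\ge1).
\]
Then \(\lambda\) is \(\delta\)-sweeping out.
\end{proposition}

\begin{proof}
Fix \(0<\gamma'<\gamma<\delta\) and \(K,N_0\ge1\). We may assume
\(N_1\ge N_0\). Let \(M\) be large; implied constants do not depend on \(M\).
List the subsets of \([M]\times[L]\) as \(\sigma_1,\dots,\sigma_d\). For each
\((j,l)\), let \(\nu_{j,l}\) be a measure given by Definition~\ref{def:interp}
for \((D_{i,l})_i\) and \(J=\{i:(j,l)\in\sigma_i\}\). Take independent random
variables \(\chi_{j,l}\), with law \(\nu_{j,l}\), and \(Z_{j,l}\), uniform on
the unit circle. Define
\begin{gather*}
  Y_l(g)=\frac1M\sum_{j\le M}\Re\bigl(Z_{j,l}\chi_{j,l}(g)\bigr),\qquad
  B=\Bigl\{g\in G:\max_{l\le L}Y_l(g/\beta_l)>\frac\tau{10}\Bigr\},\\
  C=\Bigl\{g\in G:\max_{i\le d}\frac1{N_i}
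  \#\{n\le N_i:\lambda_ng\in B\}>\gamma'\Bigr\}.
\end{gather*}
Each \(Y_l(g)\) has mean zero and variance at most \(1/M\). Hence
\(\PP(g\in B)=O(1/M)\), uniformly in \(g\).

Since \(\EE(\Re Z_{j,l})_+=1/\pi>3/10\), with probability \(1-O(1/M)\) we have
\(M^{-1}\sum_j(\Re Z_{j,l})_+\ge3/10\) for all \(l\). Condition on such values
of the \(Z_{j,l}\), and let \(i\) be the index with
\(\sigma_i=\{(j,l):\Re Z_{j,l}>0\}\). For \(g\in D_{i,l}\), the conditional
mean of \(Y_l(g)\) is at least \(3\tau/10-\tau/10=\tau/5\), and its
conditional variance is at most \(1/M\). Thus \(\beta_lg\notin B\) has
conditional probability \(O(1/M)\). Apply Markov's inequality to the number of
\(n\le N_i\) for which \(\lambda_n\) lies in \(\bigcup_l\beta_lD_{i,l}\) but
not in \(B\). This gives \(\PP(1\in C)=1-O(1/M)\). Replacing every \(Z_{j,l}\)
by \(Z_{j,l}\chi_{j,l}(g)\) preserves the joint law, so
\(\PP(g\in C)=\PP(1\in C)\) for all \(g\). We fix \(M\) so large that
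\[
  \PP(g\in C)\ge\frac12,\qquad\PP(g\in B)<\frac1{4K}\qquad(g\in G).
\]

Put \(\Lambda=\lambda_1\cdots\lambda_{N_d}\). Let \(\mathcal D\) and
\(\mathcal D'\) be the sets of positive divisors of \(\Lambda^R\) and
\(\Lambda^{R-1}\), with \(R\) so large that
\(\#\mathcal D'\ge\#\mathcal D/2\). Taking expectations, we find a realization
with
\[
  \#(C\cap\mathcal D')>K\,\#(B\cap\mathcal D).
\]
Choose an arc \(V\) around an irrational point, so short that the arcs \(qV\),
\(q\in\mathcal D\), are disjoint. For \(g\in\mathcal D\), let
\(V_g=\{x:(\Lambda^R/g)x\in V\}\). These sets have measure \(m(V)\). They are
disjoint, because \(qx,q'x\in V\) implies \(qq'x\in qV\cap q'V\). If
\(g\in\mathcal D'\), \(x\in V_g\) and \(n\le N_d\), then
\(\lambda_nx\in V_{\lambda_ng}\). Therefore
\(E=\bigcup_{g\in B\cap\mathcal D}V_g\) satisfies
\(\max_{i\le d}A_{N_i}^\lambda\one_E>\gamma'\) on \(V_g\) for every
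\(g\in C\cap\mathcal D'\). Lemma~\ref{lem:witness} finishes the proof.
\end{proof}

\section{The subset-product criterion}\label{sec:products}

For a finitely supported integer vector \(e\), write
\(\lambda^e=\prod_n\lambda_n^{e_n}\). In this section \(F\) denotes a finite
subset of \(\Q_{>0}\) with \(1\in F=F^{-1}\). The set \(F^r\) of products of
\(r\) elements of \(F\) has at most \((r+1)^{\#F}\) elements.

\begin{definition}[free index sets]
A set \(I\subset\N\) is \emph{\(F\)-free} if \(\lambda^e\notin F\) for every
non-zero finitely supported \(e\in\{0,\pm1\}^I\).
\end{definition}

\begin{lemma}[free sets imply sweeping out]\label{lem:free}
Suppose that for every \(0<\gamma<\delta\) there is \(L\) with the following
property. For each \(F\) there are arbitrarily large \(N\) for which some
union of \(L\) \(F\)-free subsets of \([N]\) has at least \(\gamma N\)
elements. Then \(\lambda\) is \(\delta\)-sweeping out.
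\end{lemma}

\begin{proof}
Put \(N_0=0\). Choose \(N_i>N_{i-1}\) and \(I_{i,1},\dots,I_{i,L}\) from the
hypothesis, applied to \(F=\{\lambda^e:e\in\{0,\pm1\}^{N_{i-1}}\}\). Then
\(I_{i,l}\subset(N_{i-1},N_i]\). Fix \(l\). The set \(I=\bigcup_iI_{i,l}\) is
\(\{1\}\)-free, as one sees by considering the last block met by a relation.

Given a finite set \(J\), put \(T=\bigcup_{i\in J}I_{i,l}\). For
\(0<t\le1/2\), the Riesz product
\[
  d\nu_t(\chi)=\prod_{n\in T}\bigl(1+2t\Re\chi(\lambda_n)\bigr)\,d\chi
\]
is a probability measure, and
\[
  \widehat\nu_t(g)=\sum_{e\in\{0,\pm1\}^T,\ \lambda^e=g}t^{\#\supp e}.
\]
Let \(g=\lambda_n\) with \(n\in I\). The terms with \(\#\supp e\le1\)
contribute \(t\one_T(n)\). The other terms contribute at most \(1\) when
\(t=1/2\), and therefore at most \((2t)^2\) in general. Since
\(4\tau^2=\tau/10\), the measures \(\nu_\tau\) show that the sets
\(D_{i,l}=\{\lambda_n:n\in I_{i,l}\}\) are interpolating. Now apply
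Proposition~\ref{prop:criterion} with all \(\beta_l=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
Suppose that \(\lambda\) is not \(\delta\)-sweeping out for any \(\delta>0\),
and fix \(0<\eps<1/2\). By Lemma~\ref{lem:free} with \(L=1\), there is \(F\)
such that, for all large \(N\), every \(F\)-free subset of \([N]\) has at most
\(\eps N\) elements.

Let \(x\in\{0,\pm1\}^N\). Remove from \(\supp x\), one after another, disjoint
supports of non-zero vectors \(e'\in\{0,\pm1\}^N\) with \(\lambda^{e'}\in F\),
until the remaining set is \(F\)-free. The sum \(e\) of these vectors lies in
\(\{0,\pm1\}^N\) and satisfies \(\lambda^{\pm e}\in F^N\). After changing its
sign if necessary, \(e\) agrees with \(x\) on at least half of \(\supp e\).
Let \(y\) be the restriction of \(x\) to the remaining set. Then
\[
  x=e+y+2x',\qquad \#\supp y\le\eps N,\qquad
  \#\supp x'\le\tfrac12\#\supp x,
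\]
with \(x'\in\{0,\pm1\}^N\). Apply the same step to \(x'\), and continue for
\(r=\lceil\log_2(1/\eps)\rceil\) steps in all. We obtain
\[
  \lambda^x\in\lambda^{y_0+2y_1+\dots+2^ry_r}F^{2^rN},
\]
where each \(y_j\in\{0,\pm1\}^N\) has at most \(\eps N\) non-zero entries.
There are at most \((2\ee/\eps)^{\eps N}\) such vectors, and \(\#F^{2^rN}\)
grows at most polynomially in \(N\). Hence
\[
  \limsup_{N\to\infty}\frac{\log\Pi_N(\lambda)}N
  \le(r+1)\,\eps\log\frac{2\ee}\eps.
\]
The right side tends to zero with \(\eps\).
\end{proof}

The next proof starts, as in \cite[Section~5]{GZ}, by passing to a residue
class on which each error dominates all later ones. For a general \(u\), a
relation among the \(\lambda_n\) need not give a relation among the
\(\theta_n\). We use a count of products instead.

\begin{proposition}[geometric errors]\label{prop:geometric}
Let \(\lambda_n=u_n\ee^{\theta_n}\) be positive integers. If
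\(\Pi_N(u)=\ee^{o(N)}\) and \eqref{eq:geometric} holds, then \(\lambda\) is
strongly sweeping out.
\end{proposition}

\begin{proof}
Fix an integer \(K\ge4\), and choose \(L\) with \(\rho^L<1/K\). Fix \(F\). Let
\(I\) be the intersection of \([n_0,N]\) with a residue class modulo \(L\).
Put \(M=\#I\sim N/L\) and \(\mathcal B=[K]^I\). If \(a,a'\in\mathcal B\) first
differ at \(n\), then
\[
  \Bigl|\sum_{k\in I}(a_k-a_k')\theta_k\Bigr|
  \ge|\theta_n|\Bigl(1-(K-1)\sum_{j\ge1}\rho^{Lj}\Bigr)>0.
\]
So the \(K^M\) quotients \(\lambda^a/u^a\) are distinct. Each \(u^a\) is a
product of \(K\) subset products, so \(u^a\) takes at most \(\Pi_N(u)^K\)
values. It follows that \(\lambda^a\) takes at least \(K^M\ee^{-o(N)}\) values
on \(\mathcal B\).

Call \(a\in\mathcal B\) \emph{terminal} if \(I(a)=\{n\in I:1<a_n<K\}\) is
\(F\)-free. If \(a\) is not terminal, there is a non-zero
\(e\in\{0,\pm1\}^{I(a)}\) with \(\lambda^{\pm e}\in F\). Both \(a+e\) and
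\(a-e\) lie in \(\mathcal B\), and one of them has larger Euclidean norm than
\(a\). The squared norm is an integer at most \(K^2M\). Thus at most \(K^2M\)
such moves lead from any \(a\) to a terminal point \(a'\), and
\(\lambda^a\in\lambda^{a'}F^{K^2M}\). Since \(\#F^{K^2M}=\ee^{o(N)}\), there
are at least \(K^M\ee^{-o(N)}\) terminal points.

By Hoeffding's inequality, at most \(K^M\exp(-2M/K^2)\) points of
\(\mathcal B\) have more than \(3M/K\) coordinates in \(\{1,K\}\). For all
large \(N\), some terminal \(a\) therefore has \(\#I(a)\ge(1-3/K)M\). Doing
this in every residue class, we obtain \(L\) \(F\)-free sets that cover at
least \((1-3/K)(N-n_0)\) elements of \([N]\). As \(K\) is arbitrary and \(L\)
does not depend on \(F\), Lemma~\ref{lem:free} applies with \(\delta=1\).
\end{proof}

\section{Real and \texorpdfstring{\(p\)}{p}-adic perturbations}\label{sec:perturb}

Without \eqref{eq:geometric}, we need a second source of interpolating sets.
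For a closed subgroup \(X\subset\widehat G\), let \(X^\perp\) be the set of
\(g\in G\) with \(\chi(g)=1\) for all \(\chi\in X\). By Pontryagin duality,
the dual of \(X\) is \(G/X^\perp\), and a subgroup of \(X\) with annihilator
\(X^\perp\) is dense in \(X\).

\begin{proposition}[approximate annihilators]\label{prop:annihilator}
Let \(D_i\subset G\setminus X^\perp\) be finite sets. Suppose that, for every
non-empty open \(V\subset X\), every \(\eta>0\), and all sufficiently large
\(i\), some \(\chi\in V\) satisfies \(|\chi-1|<\eta\) on \(D_i\). Then
\((D_i)\) has an interpolating subsequence.
\end{proposition}

\begin{proof}
Each coset \(gX^\perp\) meets only finitely many \(D_i\). For
\(g\in X^\perp\) this is assumed. Otherwise, apply the hypothesis with
\(\eta=1\) and the non-empty set \(V=\{\chi\in X:|\chi(g)-1|>1\}\).

We choose \(i_1<i_2<\cdots\) so that, for each \(d\) and \(J\subset[d]\), some
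finitely supported probability measure \(\nu\) on \(X\) satisfies
\begin{equation}\label{eq:pattern}
  |\widehat\nu(g)-\one_J(k)|<1/10\qquad(k\le d,\ g\in D_{i_k}).
\end{equation}
The case \(d=0\) is trivial. Let \(\nu\) satisfy \eqref{eq:pattern}. We extend
it in two ways, each of which works for every sufficiently large choice \(i\)
of \(i_{d+1}\).

First, replace each atom of \(\nu\) by a nearby character that is within
\(1/10\) of \(1\) on \(D_i\). If the neighbourhoods are small enough, the
finitely many strict inequalities \eqref{eq:pattern} persist. The new measure
works for \(J\cup\{d+1\}\).

Second, let \(\omega\) be the normalized restriction of the Haar measure of
\(X\) to a neighbourhood of the identity, so small that \(\nu*\omega\) still
satisfies \eqref{eq:pattern}. By Bessel's inequality,
\(|\widehat\omega|<1/10\) outside finitely many cosets of \(X^\perp\), and
hence on \(D_i\) for large \(i\). A finitely supported weak approximation to
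\(\nu*\omega\) then works for \(J\), regarded as a subset of \([d+1]\).

This completes the induction. The Haar probability measure \(\omega_X\) of
\(X\) has \(\widehat\omega_X=0\) on every \(D_i\). So the measures
\(\tau\nu+(1-\tau)\omega_X\) verify Definition~\ref{def:interp}.
\end{proof}

For semigroups of higher rank we use the following case of the theory of
linear forms in logarithms \cite[Theorem~3.1]{Baker}.

\begin{theorem}[Baker]\label{thm:baker}
For distinct primes \(p_1,\dots,p_r\) there is \(\kappa>0\) such that
\(|\sum_jk_j\log p_j|\ge(2\|k\|_\infty)^{-\kappa}\) for all non-zero
\(k\in\Z^r\).
\end{theorem}

\begin{lemma}[polynomial approximation time]\label{lem:kronecker}
For distinct primes \(p_1,\dots,p_r\) there is \(B\) with the following
property. If \(H\ge2\) and \(|z_1|=\dots=|z_r|=1\), then some \(t\in[0,H^B]\)
satisfies \(|p_j^{\ii t}-z_j|\le1/H\) for all \(j\).
\end{lemma}

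\begin{proof}
Rescale and translate a fixed smooth bump to obtain \(\Psi\ge0\) on \(\T^r\),
with integral one, supported where \(|\ee^{2\pi\ii y_j}-z_j|\le1/H\) for all
\(j\). Then \(\sum_k\|k\|_\infty^\kappa|\widehat\Psi(k)|=O(H^{r+\kappa})\).
Termwise integration and Theorem~\ref{thm:baker} give
\[
  \frac1T\int_0^T\Psi\Bigl(\frac{t\log p_1}{2\pi},\dots,
  \frac{t\log p_r}{2\pi}\Bigr)dt=1+O(H^{r+\kappa}/T).
\]
This is positive for \(T=H^B\) if \(B\) is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), Theorem~\ref{thm:products} gives \(\Pi_N(u)=\ee^{o(N)}\), and
Proposition~\ref{prop:geometric} applies.

For the other cases, choose \(N_1<N_2<\cdots\) such that the sets
\[
  I_i=\{n:\sqrt{N_i}<n\le N_i,\ f(n)\ne0\}
\]
satisfy \(\#I_i/N_i\to\delta\). In each case we verify the hypotheses of
Proposition~\ref{prop:annihilator} for large \(i\). The conclusion then
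follows from Proposition~\ref{prop:criterion}.

\emph{Case} (b). Let \(G\) be generated by \(\Q_{>0}\), \(\alpha\) and
\(\beta\). Put \(X=\{\chi:\chi(\alpha)=1\}\) and
\(D_i=\{\lambda_n/\beta:n\in I_i\}\). Then \(X^\perp=\alpha^{\Z}\). This group
misses \(D_i\) for large \(i\), since \(0<|\theta_n|<\log\alpha\) on \(I_i\).
The characters
\[
  \chi_k(g)=\exp(2\pi\ii k\log g/\log\alpha),\qquad k\in\Z,
\]
form a group with annihilator \(\alpha^\Z\), so they are dense in \(X\). For
fixed \(k\), we have
\(\chi_k(\lambda_n/\beta)=\exp(2\pi\ii k\theta_n/\log\alpha)\to1\).

\emph{Case} (c). Put \(X=\{\chi:\chi(p)=1\text{ for }p\in S\}\) and
\(D_i=\{\lambda_n:n\in I_i\}\). The group \(X^\perp\) is generated by \(S\).
After increasing \(C\), we have \(|v_p(\lambda_n/u_n)|\le n^C\) for \(p\in S\)
and large \(n\). If \(\lambda_n\in X^\perp\) and \(\theta_n\ne0\), then
Theorem~\ref{thm:baker} gives \(|\theta_n|\ge(2n^C)^{-\kappa}\). This fails
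for large \(n\), so \(D_i\) misses \(X^\perp\) for large \(i\).

Let \(\chi_0\in X\), let \(S'\supset S\) be a finite set of primes, and write
\(N=N_i\). By Lemma~\ref{lem:kronecker} there is \(0\le t\le N^{B'}\), with
\(B'\) independent of \(i\), such that
\[
  |p^{\ii t}-\chi_0(p)|\le N^{-C-1}\qquad(p\in S').
\]
Define \(\chi\in X\) by \(\chi(p)=p^{\ii t}\) for all primes \(p\notin S\).
Then \(\chi\) is within \(N^{-C-1}\) of \(\chi_0\) on \(S'\). Uniformly for
\(n\in I_i\),
\[
  \chi(\lambda_n)=\chi(\lambda_n/u_n)
  =\ee^{\ii t\theta_n}\prod_{p\in S}p^{-\ii tv_p(\lambda_n/u_n)}
  =1+O\bigl(N^{B'}|\theta_n|+N^{-1}\bigr).
\]
The error tends to zero because \(n>\sqrt N\). Since \(\chi_0\) and \(S'\) are
arbitrary, this verifies the hypothesis for every open \(V\).

\emph{Case} (d). Remove the exceptional set of density zero from the \(I_i\),
and take \(X=\widehat G\). For each \(p\in S\) and each of the finitely many
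non-zero values \(c\) of \(f\), put
\[
  D_{i,p,c}=\Bigl\{\frac{\lambda_n}{|c|}:n\in I_i,\ f(n)=c,\
  v_p(u_n)=\max_{q\in S}v_q(u_n)\Bigr\}.
\]
The sets \(|c|D_{i,p,c}\) cover \(\{\lambda_n:n\in I_i\}\). The elements of
\(D_{i,p,c}\) have the form \(\pm(1+u_n/c)\), with \(v_p(u_n)\to\infty\)
uniformly as \(i\to\infty\). In particular \(u_n\to\infty\), so these elements
differ from \(1\) for large \(i\). Every continuous character of
\(\Q_p^\times/\{\pm1\}\) tends to \(1\) uniformly on \(D_{i,p,c}\). As
\(\Q_{>0}\) embeds in this group, the restrictions of these characters are
dense in \(\widehat G\). Apply Proposition~\ref{prop:annihilator} to the
finitely many pairs \((p,c)\) in turn, passing to a further subsequence each
time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Necessity is Theorem~\ref{thm:main}(b). For sufficiency, a change on a set
of density zero does not affect limits of averages of bounded functions, so we
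may take \(f=0\). Bourgain \cite{Bourgain89} proved that
\(N^{-1}\sum_{n\le N}h\circ T^{P(n)}\) converges a.e.\ for every invertible
measure-preserving \(T\) and every \(h\in L^2\). Apply this to the natural
extension of \(x\mapsto ax\). The limit is \(\int h\,dm\), because the terms
\(a^{P(n)}\) are eventually distinct, so the averages of each non-constant
exponential tend to zero in \(L^2\).

(ii) Here \(\theta_n\sim c/u_n\). So \eqref{eq:geometric} holds, and
Theorem~\ref{thm:main}(a) applies.
\end{proof}

\section{Translation-stable sequences}\label{sec:stable}

The construction rests on the identity \(n+ns=n(1+s)\). If the law of \(s\) is
almost invariant under multiplication by \(n\), then adding \(s\) to \(n\) has
almost the same effect as multiplying \(n\) by \(1+s\). We arrange that
averaging over the dilations by \(1+s\) is close to a mean of operators
\(K^*K\). The following result of Rota \cite{Rota} then applies.

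\begin{theorem}[Rota]\label{thm:rota}
Let \(K_1,K_2,\dots\) be positive operators on the functions on a standard
probability space, with \(K_j1=K_j^*1=1\). For \(1<p<\infty\),
\[
  \Bigl\|\sup_k|K_1^*\cdots K_k^*K_k\cdots K_1h|\Bigr\|_p\le C_p\|h\|_p,
\]
where \(C_p\) depends only on \(p\).
\end{theorem}

In this section \(\chi\) ranges over all characters of \(\Q_{>0}\). For a
finitely supported measure \(\mu\) on \(\Q_{>0}\), put
\(\widehat\mu(\chi)=\sum_g\mu(g)\chi(g)\). The next proof uses the familiar
principle that a multiplicative function can resemble at most one Dirichlet
character of bounded conductor; compare \cite{GS}.

\begin{lemma}[absorbing chains]\label{lem:chain}
Let \(\Phi\subset\N\) be finite, \(J\ge1\) and \(\eps>0\). There are random
positive integers \(s_1,\dots,s_J\), each with finitely many values, such that
the functions \(\phi_{j,d}(\chi)=\EE\chi(1+ds_j)\) satisfy
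\[
  |1-\phi_{i,d}(\chi)|\,|\phi_{j,d}(\chi)|\le\eps
  \qquad(i<j,\ d\in\Phi)
\]
for all \(\chi\).
\end{lemma}

\begin{proof}
Put \(M=\lceil4/\eps\rceil\). Let \(w\ge\max\Phi\) be a large integer, and put
\(W=w!\). Constants in \(O(\cdot)\) may depend on \(\Phi,J,\eps\), but not on
\(w\), \(\chi\) or the prime \(p\). We construct the \(s_j\) in order,
maintaining
\begin{equation}\label{eq:spread}
  W\mid s_j,\qquad \PP(p\mid1+ds_j)=O(1/p)\quad(d\in\Phi).
\end{equation}

\emph{Step 1: prescribed factors.} For each \(d\in\Phi\) and \(i<j\), choose
\(k\) uniformly from \(\{0,\dots,M-1\}\) and take \(k\) copies of \(1+ds_i\).
All choices and copies are independent. Let \(a_d\) be the product of all the
copies belonging to \(d\), so that \(a_d=1\) if \(j=1\). Then
\[
  a_d\equiv1\pmod{dW},\qquad\PP(p\mid a_d)=O(1/p),\qquad
  \EE\chi(a_d)=\prod_{i<j}\frac1M\sum_{k=0}^{M-1}\phi_{i,d}(\chi)^k.
\]
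All prime factors of the \(a_d\) exceed \(w\). So the \(a_d\) fail to be
pairwise coprime with probability \(O(\sum_{p>w}p^{-2})=O(1/w)\). On that
event, replace all of them by \(1\). The first two properties persist, and
summing the geometric series gives
\begin{equation}\label{eq:absorb}
  |1-\phi_{i,d}(\chi)|\,|\EE\chi(a_d)|\le\eps/2+O(1/w)\qquad(i<j).
\end{equation}

\emph{Step 2: the new variable.} Given \(a=(a_d)\), the conditions \(W\mid s\)
and \(a_d\mid1+ds\), \(d\in\Phi\), define one residue class modulo
\(Q=W\prod_da_d\). Choose a positive \(s\) in this class with probability
proportional to \(s^{-\sigma}\), where \(\sigma>1\). Below, \(o(1)\) refers to
\(\sigma\downarrow1\) with \(w\) and \(s_1,\dots,s_{j-1}\) fixed. It is uniform
in \(\chi\) and in the finitely many values of \(a\).

The total weight of the class is \((1+o(1))\zeta(\sigma)/Q\). If \(p\nmid Q\),
its members with \(p\mid1+ds\) form a class modulo \(pQ\) whose least positive
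element is at least \(p/(2d)\). Their weight is at most
\(2d/p+\zeta(\sigma)/(pQ)\). For \(\sigma\) near \(1\), the conditional
probability of \(p\mid1+ds\) is thus at most \(2/p\) for all \(p\nmid Q\). A
prime \(p\le w\) never divides \(1+ds\), and a prime \(p>w\) divides \(Q\)
with probability \(O(1/p)\). Hence \(s\) satisfies \eqref{eq:spread}.

\emph{Step 3: the cofactor.} Fix \(d\in\Phi\). We claim that
\begin{equation}\label{eq:cofactor}
  |\EE\chi(1+ds)|\le|\EE\chi(a_d)|+O(1/w)+o(1).
\end{equation}
Write \(1+ds=a_db\) and \(A=\prod_{d'\ne d}a_{d'}\). Given \(a\), the integer
\(b\) runs through the positive members, with at most one exception, of a
class \(r\) modulo \(q=dWA\). We have \(r\equiv1\pmod{dW}\). Also
\(\gcd(r,A)=1\), since a common prime factor of \(1+ds\) and \(1+d's\) exceeds
\(w\) and divides \(d-d'\). The differences
\(s^{-\sigma}-(d/a_d)^\sigma b^{-\sigma}\) have absolute sum bounded as
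\(\sigma\downarrow1\). By orthogonality of Dirichlet characters,
\begin{equation}\label{eq:euler}
\begin{aligned}
  \EE(\chi(b)\mid a)
  &=\frac q{\zeta(\sigma)}\sum_{b\equiv r\ (q)}\frac{\chi(b)}{b^\sigma}+o(1)
  =\sum_\psi\overline{\psi(r)}\,\mathcal E_q(\psi)+o(1),\\
  \mathcal E_q(\psi)
  &=\prod_{p\nmid q}\frac{1-p^{-\sigma}}{1-\chi(p)\psi(p)p^{-\sigma}}.
\end{aligned}
\end{equation}
Here \(\psi\) runs over the primitive characters of conductor dividing \(q\).
For \(|z|=1\) and \(0<x\le1/2\), the identity \(|1-zx|^2=(1-x)^2+x|1-z|^2\)
gives
\begin{equation}\label{eq:factor}
  \Bigl|\frac{1-x}{1-zx}\Bigr|\le\exp\Bigl(-\frac{x|1-z|^2}4\Bigr),\qquad
  \Bigl|\frac{1-x}{1-zx}-1\Bigr|\le4x.
\end{equation}

Let \(q^*\) be a common multiple of all possible values of \(q\). For
primitive \(\psi\) of conductor dividing \(q^*\), put
\(\Delta(\psi)=\sum_{p\nmid q^*}|1-\chi(p)\psi(p)|^2p^{-\sigma}\). Let
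\(\psi_0\) minimize \(\Delta\). It depends on \(\chi\) and \(\sigma\), but not
on \(a\). If \(\psi\ne\psi_0\), then
\[
  4\Delta(\psi)\ge2\Delta(\psi)+2\Delta(\psi_0)
  \ge\sum_{p\nmid q^*}|\psi(p)-\psi_0(p)|^2p^{-\sigma}.
\]
By Dirichlet's theorem, the last sum tends to infinity for each of the
finitely many pairs of distinct characters. Thus \eqref{eq:factor} gives
\(\mathcal E_q(\psi)=o(1)\), and only \(\psi_0\) can contribute to
\eqref{eq:euler}. Let \(q_0\) be its conductor.

If \(q_0\nmid dW\), fix a prime \(p\) with \(v_p(q_0)>v_p(dW)\). Then
\(q_0\mid q\) forces \(p\mid A\), which has probability \(O(1/w)\). So
\(\EE\chi(1+ds)=O(1/w)+o(1)\).

If \(q_0\mid dW\), then \(\psi_0(r)=1\). By \eqref{eq:factor},
\[
  \EE|\mathcal E_q(\psi_0)-\mathcal E_{dW}(\psi_0)|
  \le\EE\sum_{p\mid A}\frac4p=O(1/w).
\]
Hence \(\EE\chi(1+ds)=\mathcal E_{dW}(\psi_0)\EE\chi(a_d)+O(1/w)+o(1)\), where
\(|\mathcal E_{dW}(\psi_0)|\le1\). This proves \eqref{eq:cofactor} in both
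cases.

\emph{Step 4: choice of parameters.} By \eqref{eq:absorb} and
\eqref{eq:cofactor},
\[
  |1-\phi_{i,d}(\chi)|\,|\EE\chi(1+ds)|\le\eps/2+O(1/w)+o(1)\qquad(i<j).
\]
Choose \(w\) at the outset so that the term \(O(1/w)\) is at most \(\eps/4\)
at all \(J\) stages. At stage \(j\), take \(\sigma\) close enough to \(1\),
and let \(s_j\) be \(s\) conditioned on \(s\le R\). For large \(R\), the
conditioning changes the law arbitrarily little in total variation and at most
doubles probabilities. So \(s_j\) satisfies \eqref{eq:spread} and the required
inequality.
\end{proof}

\begin{lemma}[almost non-negative transforms]\label{lem:square}
Let \(\Phi\subset\N\) be finite and \(\eta>0\). There are a random positive
integer \(t\), with finitely many values and rational probabilities, and
finitely supported probability measures \(\kappa_d\) on \(\N\), such that
\[
  \sup_\chi\bigl|\EE\chi(1+dt)-|\widehat\kappa_d(\chi)|^2\bigr|<\eta
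  \qquad(d\in\Phi).
\]
\end{lemma}

\begin{proof}
Take the \(s_j\) from Lemma~\ref{lem:chain}. Let \(i,j\) be uniform on
\([J]\), independent of each other and of these variables. Put
\(t=s_{\max(i,j)}\), and let \(\kappa_d\) be the law of \(1+ds_j\). We
suppress \(d\) and \(\chi\). For \(i<j\) we have
\(|\phi_i\overline{\phi_j}-\overline{\phi_j}|\le\eps\). Therefore, with
absolute implied constants,
\[
  |\widehat\kappa_d|^2=\frac1{J^2}\sum_{i,j}\Re(\phi_i\overline{\phi_j})
  =\Re\EE\chi(1+dt)+O(\eps+1/J).
\]
Also \(|\Im\phi_i||\Im\phi_j|\le|1-\phi_i||\phi_j|\le\eps\) for \(i<j\). So
\(|\Im\phi_j|\le\sqrt\eps\) for all but at most one \(j\), and
\(\Im\EE\chi(1+dt)=O(\sqrt\eps+1/J)\). Take \(J\) large and \(\eps\) small. A
small change in the law of \(t\) makes its probabilities rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We define random integers \(X_k\ge k+1\) with finitely many values, starting
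from \(X_0=1\). Given \(X_{k-1}\), choose a finite set \(\Phi_k\subset\N\)
with \(\#\Phi_k\ge2^k\) and
\[
  \#(n\Phi_k\mathbin\triangle\Phi_k)\le2^{-k}\#\Phi_k
  \qquad(1\le n\le k+\max X_{k-1}).
\]
The divisors of a high power of \((k+\max X_{k-1})!\) will do. Let \(t_k\) and
\(\kappa_{k,d}\) be given by Lemma~\ref{lem:square} for \(\Phi_k\) and
\(\eta=2^{-k}\). Let \(d_k\) be uniform on \(\Phi_k\), with
\(X_{k-1},d_k,t_k\) independent, and put
\[
  X_k=X_{k-1}+d_kt_k.
\]

Fix \(c\in\Z\), and let \(k>|c|\). For each value \(n\) of \(X_{k-1}+c\), the
laws of \(d_k\) and \(nd_k\) differ by at most \(2^{-k}\) in \(\ell^1\). So
\(\EE\chi(n+d_kt_k)\) is within \(2^{-k}\) of \(\chi(n)\EE\chi(1+d_kt_k)\).
Consequently, for all \(\chi\),
\begin{equation}\label{eq:recursion}
  \Bigl|\EE\chi(X_k+c)-\EE\chi(X_{k-1}+c)\cdot
  \frac1{\#\Phi_k}\sum_{d\in\Phi_k}|\widehat\kappa_{k,d}(\chi)|^2\Bigr|
  \le2^{1-k}.
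\end{equation}

Let \(\Sigma\) be the compact dual of the discrete additive group \(\Q\). The
group \(\Q_{>0}\) acts on \(\Sigma\) by measure-preserving automorphisms, and
the natural factor map \(\Sigma\to\T\) commutes with multiplication by
positive integers. On \(\Sigma\), define the commuting operators
\begin{gather*}
  U_kh(x)=\EE h((X_k+c)x),\qquad
  K_{k,d}h(x)=\sum_n\kappa_{k,d}(n)h(nx),\\
  S_k=\frac1{\#\Phi_k}\sum_{d\in\Phi_k}K_{k,d}^*K_{k,d}.
\end{gather*}
Put \(R_{|c|}=U_{|c|}\), and \(R_k=U_k-S_kU_{k-1}\) for \(k>|c|\). Then
\[
  U_k=\sum_{j=|c|}^kS_k\cdots S_{j+1}R_j.
\]
It suffices to treat \(1<p\le2\). For \(k>|c|\), \eqref{eq:recursion} and the
spectral theorem give \(\|R_k\|_{2\to2}\le2^{1-k}\), while
\(\|R_k\|_{1\to1}\le2\). By the Riesz--Thorin theorem,
\(\sum_k\|R_k\|_{p\to p}<\infty\). By commutativity, \(S_k\cdots S_{j+1}\) is
the expectation, over the independent variables \(d_l\), of
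\[
  K_{j+1,d_{j+1}}^*\cdots K_{k,d_k}^*K_{k,d_k}\cdots K_{j+1,d_{j+1}}.
\]
Theorem~\ref{thm:rota}, in which we may assume \(C_p\ge1\), and Minkowski's
inequality now give
\[
  \Bigl\|\sup_{k\ge|c|}|U_kh|\Bigr\|_p
  \le2C_p\sum_{j\ge|c|}\|R_j\|_{p\to p}\,\|h\|_p.
\]
The same inequality follows on the factor \(\T\). If
\(h(x)=\ee^{2\pi\ii rx}\) with \(r\in\Z\setminus\{0\}\), then
\[
  \|U_kh\|_2^2=\sum_n\PP(X_k=n)^2\le\frac1{\#\Phi_k}\le2^{-k},
\]
because \(X_k\), \(X_{k-1}\) and \(t_k\) determine \(d_k\). So \(U_kh\to0\)
a.e.\ for these \(h\). Trigonometric polynomials are dense, and the maximal
inequality yields
\begin{equation}\label{eq:limit}
  U_kh\to\int h\,dm\quad\text{a.e.}\qquad(h\in L^p(\T)).
\end{equation}

Finally, the law of \(X_k\) has rational probabilities, so it is the empirical
distribution of a finite list, of length \(\ell_k\) say. Form \(\lambda\) by
writing the \(k\)-th list \((k+1)\ell_{k+1}\) times, for \(k=1,2,\dots\) in
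turn. This sequence does not depend on \(c\), and it tends to infinity. If
position \(N\) lies in a copy of the \(k\)-th list, \(k\ge2\), then
\(N\ge k\ell_k\). That last, possibly incomplete, copy contributes at most
\(U_k|h|/k\) in absolute value to \(A_N^{\lambda+c}h\), and this tends to zero
a.e.\ by \eqref{eq:limit}. The finitely many terms from lists with \(j<|c|\)
are negligible. The remaining copies contribute a non-negative combination of
the \(U_jh\). Its total weight tends to one, and the weight of each fixed
\(j\) tends to zero. By \eqref{eq:limit}, \(A_N^{\lambda+c}h\to\int h\,dm\)
a.e.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABJLRW}
M.~Akcoglu, A.~Bellow, R.~L.~Jones, V.~Losert, K.~Reinhold-Larsson and
M.~Wierdl, \emph{The strong sweeping out property for lacunary sequences,
Riemann sums, convolution powers, and related matters}, Ergodic Theory Dynam.
Systems \textbf{16} (1996), 207--253.

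\bibitem{Baker}
A.~Baker, \emph{Transcendental Number Theory}, Cambridge University Press,
1975.

\bibitem{Bourgain88}
J.~Bourgain, \emph{Almost sure convergence and bounded entropy}, Israel J.
Math. \textbf{63} (1988), 79--97.

\bibitem{Bourgain89}
J.~Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ.
Math. IH\'ES \textbf{69} (1989), 5--45.

\bibitem{FFQQ}
Fan, Fan, Queff\'elec and Queff\'elec, preprint, 2026; the question is quoted
here from \cite{GZ}.

\bibitem{GS}
A.~Granville and K.~Soundararajan, \emph{Large character sums: pretentious
characters and the P\'olya--Vinogradov theorem}, J. Amer. Math. Soc.
\textbf{20} (2007), 357--384.

\bibitem{GZ}
Z.~Guo and S.~Zhang, \emph{Perturbed polynomial powers and Bourgain entropy
obstructions for Khintchin averages}, arXiv:2606.18041.

\bibitem{Karagulyan}
G.~A.~Karagulyan, \emph{On the sweeping out property for convolution operators
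of discrete measures}, Proc. Amer. Math. Soc. \textbf{139} (2011), 2543--2552.

\bibitem{Khintchine}
A.~Khintchine, \emph{Ein Satz \"uber Kettenbr\"uche, mit arithmetischen
Anwendungen}, Math. Z. \textbf{18} (1923), 289--306.

\bibitem{Marstrand}
J.~M.~Marstrand, \emph{On Khinchin's conjecture about strong uniform
distribution}, Proc. London Math. Soc. (3) \textbf{21} (1970), 540--556.

\bibitem{Mondal}
S.~Mondal, \emph{Grid method for divergence of averages}, arXiv:2207.09032.

\bibitem{Nair}
R.~Nair, \emph{On strong uniform distribution}, Acta Arith. \textbf{56}
(1990), 183--193.

\bibitem{Pisier}
G.~Pisier, \emph{Arithmetic characterizations of Sidon sets}, Bull. Amer.
Math. Soc. (N.S.) \textbf{8} (1983), 87--89.

\bibitem{QW}
A.~Quas and M.~Wierdl, \emph{Rates of divergence of non-conventional ergodic
averages}, arXiv:math/0409001.

\bibitem{Rota}
G.-C.~Rota, \emph{An ``Alternierende Verfahren'' for general positive
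operators}, Bull. Amer. Math. Soc. \textbf{68} (1962), 95--102.

\bibitem{Sawyer}
S.~Sawyer, \emph{Maximal inequalities of weak type}, Ann. of Math. (2)
\textbf{84} (1966), 157--174.

\bibitem{Tijdeman}
R.~Tijdeman, \emph{On the maximal distance between integers composed of small
primes}, Compositio Math. \textbf{28} (1974), 159--162.

\end{thebibliography}

\end{document}
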